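\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsmath,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\qpol}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Calabi-Yau dimer models are consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Jacobi algebra of a consistent dimer model is Calabi-Yau-3. The converse fails for infinite dimer models, and Bocklandt asked whether it holds for finite ones. We prove that it does, on every closed surface of positive genus and without assuming a grading or a perfect matching. In particular, a dimer model on a torus gives a Calabi-Yau-3 algebra if and only if it gives a noncommutative crepant resolution.
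\end{abstract}
\maketitle

\section{Introduction}

A dimer model is a quiver drawn on a closed oriented surface in such a way that all faces are oriented cycles. Its Jacobi algebra identifies the two ways of returning from the head of an arrow to its tail along a face. On a torus this construction produces noncommutative crepant resolutions (NCCRs) \cite{VdB} of toric Gorenstein threefold singularities, and on surfaces of any positive genus it produces Calabi-Yau-3 (CY-3) algebras \cite{Gi}. Both statements require the model to be consistent.

There are many definitions of consistency. Bocklandt \cite{Bo} proved that on a torus six of them coincide, among them cancellation, a condition on zigzag paths and being an NCCR. He also showed that the first two remain equivalent in higher genus. Ishii and Ueda \cite{IU} obtained related results for nondegenerate models, those in which every arrow lies in a perfect matching. Later Beil \cite{Be1} showed that a nondegenerate model on a torus is cancellation if and only if its algebra is noetherian, and Berggren and Serhiyenko \cite{BS} extended the zigzag criterion to surfaces with boundary.

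The CY-3 property is missing from Bocklandt's list. It follows from consistency by the work of Mozgovoy and Reineke \cite{MR}, Broomhead \cite{Br} and Davison \cite{Da}. For the converse, Bocklandt gave an infinite counterexample and left the finite case as an open question. In \cite{Be1,Be2} the equivalence is stated for nondegenerate models on a torus, but the references given for it in \cite{Be1} are \cite{MR,Da,Br}, which prove that consistency implies CY-3. We know of no proof of the other direction, even in that case.

In this paper we show that \emph{a finite dimer model on a closed surface of positive genus is CY-3 if and only if it is cancellation}. We do not assume that the model is nondegenerate or graded. Along the way we obtain another criterion: cancellation fails precisely when there is an arrow $y$ such that every long path from the tail of $y$ can be rewritten to begin with $y$. We call such an arrow unavoidable.

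After the preliminaries we discuss cancellation and the CY-3 condition, and then we find unavoidable arrows in every model that is not cancellation. If the algebra is CY-3, these arrows give modules of projective dimension one. We show that the paths spanning such a module form a surface, a wedge, which covers a whole sector of the universal cover. Moving the wedges by deck transformations leads to a contradiction, by one argument on the torus and by another in higher genus. The last section collects the equivalences.

\section{Preliminaries}

\subsection{Quivers}
A quiver $Q$ has vertices $Q_0$ and arrows $Q_1$, and an arrow $a$ runs from $t(a)$ to $h(a)$. Unlike \cite{Bo}, we compose paths from left to right, so $pq$ is nonzero in $\C Q$ when $h(p)=t(q)$. The trivial path at $v$ is $e_v$. A \emph{walk} may also use arrows backwards. We write $S_v$ for the one-dimensional left or right module at $v$ on which all arrows act as zero.

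\subsection{Dimer models}
A \emph{dimer model} $\qpol$ is a finite quiver $Q$ embedded in a closed connected oriented surface $|\qpol|$, which it cuts into discs bounded by oriented cycles of length at least $3$. These discs are the \emph{faces}. A face is positive or negative according to the orientation of its boundary cycle, and every arrow occurs once in one positive face and once in one negative face. This agrees with the definition in \cite{Bo}. Unless stated otherwise the Euler characteristic $\chi_\qpol$ of $|\qpol|$ is at most $0$.

For an arrow $a$ let $aa^+$ and $aa^-$ be the boundary cycles of its two faces. The \emph{Jacobi algebra} is
\[
A=A_\qpol:=\C Q/\langle r_a \mid a\in Q_1\rangle,\qquad r_a=a^+-a^-.
\]
We denote the common image of $a^+$ and $a^-$ by $\bar a$. A \emph{move} replaces a subpath $a^\pm$ of a path by $a^\mp$. The classes of paths under moves form a basis of $A$. We also call them paths, and equalities between paths are meant in $A$. A trivial path is alone in its class. There is a central element $\ell$ such that
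\[
a\bar a=\ell e_{t(a)},\qquad \bar aa=\ell e_{h(a)}\qquad\text{for all }a\in Q_1.
\]
Reversing all arrows gives a dimer model with algebra $A^{op}$, so each statement below has a mirror version.

The half-arrows at a vertex are cyclically ordered and are alternately incoming and outgoing. Two consecutive ones form a \emph{corner} of a face, and the signs of the corners alternate. The \emph{$\eps$-neighbour} of a half-arrow is the one with which it forms a corner of sign $\eps$. For an outgoing $b$ this is the last arrow of $b^\eps$, and for an incoming $a$ it is the first arrow of $a^\eps$.

We give $|\qpol|$ a metric of constant curvature, so that the universal cover $\tilde\qpol$ lives in the Euclidean or the hyperbolic plane. Moves lift to $\tilde\qpol$, and we use the same notation for paths there. A \emph{perfect matching} is a set of arrows containing exactly one arrow of each face. The model is \emph{positively graded} if the arrows can be given positive real degrees such that all faces have the same degree.

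\section{Cancellation}

The algebra $A$ is \emph{cancellation} if each of $pa=qa\neq0$ and $ap=aq\ne0$ implies $p=q$, for all paths $p,q$ and arrows $a$. The zig ray and the zag ray of an arrow $a$ are the two infinite paths that begin with $a$ and turn alternately through positive and negative corners.

\begin{theorem}[Bocklandt \cite{Bo}]\label{bocklandt}
The algebra $A$ is cancellation if and only if, for every arrow $a$ of $\tilde\qpol$, the zig ray and the zag ray of $a$ have no common arrow after the initial one. On a torus this is also equivalent to each of the following: $A$ is algebraically consistent, $A$ is an order, $A$ is an NCCR of its center, $\qpol$ has a consistent $\mathtt R$-charge.
\end{theorem}

We use this theorem only in the summary, and refer to \cite{Bo} for the last four notions. In the proofs we need the following weak form of cancellation, which holds in every dimer model.

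\begin{lemma}\label{cancel}
Let $\gamma$ be a path with $\gamma\notin A\bar b$ for some arrow $b$ leaving $h(\gamma)$. Then $\gamma=pr=qr$ implies $p=q$ for all paths $p,q,r$. Likewise, if $\gamma\notin\bar aA$ for some arrow $a$ arriving in $t(\gamma)$, then $\gamma=rp=rq$ implies $p=q$.
\end{lemma}
\begin{proof}
We prove the first statement in a stronger form, by induction on $n$: if $pr$ and $qr$ are linked by $n$ moves, then $p$ and $q$ are linked by at most $n$ moves. The hypothesis implies $\gamma\notin\ell A$. So if $\gamma=\gamma'a$ then $\gamma'\notin A\bar a$, and $\gamma'$ satisfies the hypothesis again. We may therefore remove the arrows of $r$ one by one, and assume that $r$ is an arrow.

Call a move \emph{final} if the replaced subpath sits at the end of the path. If none of the $n$ moves is final, we delete $r$ throughout. A final move $c^\pm\to c^\mp$ changes the last arrow from one neighbour of the outgoing arrow $c$ to the other. Hence the last arrow travels around $h(\gamma)$ and returns to $r$. It never passes $b$, so at some point it turns back. This means that two successive final moves have the form
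\[
s c^{\eps}\to s c^{-\eps}\to\dots\to s'c^{-\eps}\to s'c^{\eps},
\]
with $m\le n-2$ moves in the middle. By induction $s$ and $s'$ are linked by at most $m$ moves, and so are $sc^\eps$ and $s'c^\eps$. Thus $pr$ and $qr$ are linked by at most $n-2$ moves, and the induction hypothesis applies.
\end{proof}

\begin{remark}
This adapts the classical argument for cancellation in semigroups with a cycle-free presentation, due to Adian \cite{Ad}; see also Remmers \cite{Re}. The arrow $b$ breaks the cycle formed by the relations at $h(\gamma)$.
\end{remark}

\section{The Calabi-Yau-3 condition}

\begin{definition}
The algebra $A$ is \emph{CY-3} if it has a projective bimodule resolution $P^\bullet$ such that $\Hom_{A\text{-}A}(P^\bullet,A\otimes A)[3]\cong P^\bullet$.
\end{definition}

\begin{theorem}[Davison {\cite[Corollary 4.4]{Da}}]\label{davison}
If $\chi_\qpol\le0$ and $A$ is cancellation, then $A$ is CY-3.
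\end{theorem}

Every Jacobi algebra has a standard complex of projective bimodules
\[
\cC:\quad \cC_3\xrightarrow{\partial_3}\cC_2\xrightarrow{\partial_2}\cC_1\xrightarrow{\partial_1}\cC_0 .
\]
The terms $\cC_0$ and $\cC_3$ have one summand $Ae_v\otimes e_vA$ for each vertex, with generators $[v]$ and $[\ell_v]$. The terms $\cC_1$ and $\cC_2$ have summands $Ae_{t(a)}\otimes e_{h(a)}A$ and $Ae_{h(a)}\otimes e_{t(a)}A$ for each arrow, with generators $[a]$ and $[r_a]$. The differentials are
\begin{gather*}
\partial_1[a]=a[h(a)]-[t(a)]a,\qquad
\partial_2[r_b]=\sum_{b^+=paq}p[a]q-\sum_{b^-=paq}p[a]q,\\
\partial_3[\ell_v]=\sum_{t(b)=v}b[r_b]-\sum_{h(a)=v}[r_a]a,
\end{gather*}
where the factorizations of $b^\pm$ are taken in $Q$. The sequence $\cC_2\to\cC_1\to\cC_0\to A\to0$ is always exact, and $\cC$ is isomorphic to its own dual shifted by three; see \cite[\S5]{Gi} and \cite{Bo}.

\begin{lemma}\label{exact}
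The following are equivalent: $A$ is CY-3; $\Ext^i_{A\text{-}A}(A,A\otimes A)=0$ for $i=0,1$; $\cC$ is a resolution of $A$.
\end{lemma}
\begin{proof}
The third condition implies the first, and the first implies the second. The two $\Ext$ groups can be computed from $\cC_2\to\cC_1\to\cC_0$, so by selfduality they are $H_3(\cC)$ and $H_2(\cC)$. Hence the second condition implies the third.
\end{proof}

If $A$ is CY-3 and $M$ is a right module, then $M\otimes_A\cC$ is a projective resolution of $M$. So $\Tor_3(M,S_v)$ and $\Tor_2(M,S_v)$ are the homology at the first two terms of
\begin{equation}\label{tor}
\begin{gathered}
Me_v\longrightarrow\bigoplus_{t(b)=v}Me_{h(b)}[r_b]\longrightarrow\bigoplus_{h(a)=v}Me_{t(a)}[a],\\
m\mapsto\sum_b mb[r_b],\qquad m[r_b]\mapsto ms_+[a_+]-ms_-[a_-],
\end{gathered}
\end{equation}
where $b^\pm=s_\pm a_\pm$ with $a_\pm$ an arrow. In particular a module of projective dimension at most $2$ has no nonzero element that is killed by all arrows.

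\section{Unavoidable arrows}

\begin{definition}
An arrow $y$ is \emph{forward unavoidable} if all sufficiently long paths starting in $t(y)$ lie in $yA$. An arrow $x$ is \emph{backward unavoidable} if all sufficiently long paths ending in $h(x)$ lie in $Ax$.
\end{definition}

The simplest example is an arrow that is the only one to leave its tail.

\begin{theorem}\label{unavoidable}
If $A$ is not cancellation, there is a forward unavoidable arrow and a backward unavoidable arrow.
\end{theorem}
\begin{proof}
By symmetry it is enough to find the first. We work in $\tilde\qpol$. The plane has no second cohomology, so there is a function $\deg:\tilde Q_1\to\Z$ that sums to $1$ on every face. The degree of a path is invariant under moves.

Call two paths with the same endpoints \emph{comparable} if they are of the form $\ell^ir$ and $\ell^jr$ for one path $r$ and $i,j\ge0$. This property is preserved by concatenating pairs and by multiplying either path by $\ell$. A nontrivial cycle is comparable with the trivial path if and only if it is a positive power of $\ell$. A pair that violates cancellation lifts to two different paths with the same endpoints and the same degree, and these are incomparable.

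A \emph{bad pair} is an incomparable pair $(p,q)$ that forms a Jordan curve. So either $p$ and $q$ are simple paths that meet only in their two endpoints, or $p$ is a simple cycle and $q$ is trivial. A subquiver that contains an incomparable pair contains a bad pair. Indeed, take an incomparable pair of minimal total length. A simple cycle inside one of its paths either gives a bad pair, or is a power of $\ell$ and could be removed. If both paths are simple they have no common inner vertex, since we could cut the pair there.

Choose a bad pair $(p,q)$ for which the enclosed closed disc $D$ has the fewest faces. By minimality we have:
\begin{itemize}
\item[$(*)$] Two paths in $D$ with the same endpoints are comparable if some arrow of $\partial D$ occurs in neither of them.
\end{itemize}

{\bf Choice of the arrow.}
We want an arrow $y$ in $D$, not on $\partial D$, with $h(y)=t(p)$. If $q$ is nontrivial, there is one between the first arrows of $p$ and $q$. Now let $p=a_1\dots a_n$ be a cycle. At every vertex of $p$ where the angle of $D$ is not a single corner, an arrow arrives from inside $D$. Such a vertex exists, because otherwise $p$ would bound a face and equal $\ell$.

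Suppose the angle at $t(p)$ is a single corner. Then $n\ge2$, the face at this corner is $a_1r'a_n$, and $p=a_1ra_n$. The paths $r$ and $r'$ do not contain $a_1$, so they are comparable. As $p$ is not a power of $\ell$, we get $\deg r<\deg r'$ and $\deg p\le0$. Then no cyclic permutation of $p$ is a positive power of $\ell$, so we may move the base point of $p$ to a vertex where $y$ exists.

Both faces of $y$ lie in $D$. An arrow of $\partial D$ has only one face in $D$, so it is missed by at least one of $y^+,y^-$.

{\bf The arrow is unavoidable.}
Let $\gamma$ be a path from $t(y)$, possibly trivial, that meets $\partial D$ only in its last vertex. We claim that $\gamma\in yA$. After exchanging $p$ and $q$ if necessary we can write $p=p'p''$, where $p'$ is the shortest initial piece that ends in $h(\gamma)$. Some arrow of $\partial D$ is not in $p'$. So by $(*)$, $\gamma$ is comparable with $yp'$ and $\bar y\gamma$ is comparable with $p'$.

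If $\gamma\notin yA$, then $\deg\gamma<\deg yp'$. Hence $\deg\bar y\gamma\le\deg p'$ and $p'=\ell^k\bar y\gamma$ with $k\ge0$. In particular $p'$ is nontrivial, and its first arrow does not occur in $\gamma$, $p''$ or $q$. By $(*)$ the path $\bar y\gamma p''$ is comparable with $q$. Then so is $p=\ell^k\bar y\gamma p''$, a contradiction.

A long path from $t(y)$ either reaches $\partial D$ or contains a cycle in the interior of $D$. In the first case it lies in $yA$ by the claim. In the second case it is divisible by $\ell$ by $(*)$, and so it lies in $yA$ as well.
\end{proof}

\begin{remark}
Taking a minimal pair and following paths into the region it encloses is an idea of Beil \cite[\S3]{Be1}, who used it on the torus to find arrows that lie in no simple matching. That homotopic paths are comparable in a cancellation algebra appears in \cite{MR,Da,BS}.
\end{remark}

\begin{lemma}\label{injective}
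If $A$ is CY-3 and $x$ is backward unavoidable, then left multiplication by $x$ is injective on $e_{h(x)}A$.
\end{lemma}
\begin{proof}
Suppose $x\xi=0$ with $0\ne\xi\in e_{h(x)}A$. Then $p\xi=0$ for all long paths $p$. If $p$ is a longest path with $p\xi\neq0$, then $p\xi$ is killed by all arrows on the left. This is impossible in the projective left module $A$.
\end{proof}

\section{Wedges}\label{wedges}

In this section $A$ is CY-3 and $x$ is an arrow such that left multiplication by $x$ is injective on $e_{h(x)}A$. We put $u=t(x)$ and
\[
N=e_uA/xA.
\]
This module has projective dimension at most $1$. A basis is given by the paths from $u$ that are not in $xA$, which we call \emph{live}. Initial pieces of live paths are live, and multiples of $\ell$ are not live.

Since $\Tor_3(N,S_v)=0$, every live path $\gamma$ has a live extension $\gamma b$, and then $\gamma\notin A\bar b$. Also $\gamma\notin\bar aA$ if $a$ precedes $x$ in a face. By Lemma \ref{cancel} we may therefore \emph{cancel on both sides in every equality between live paths}.

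\begin{definition}
The \emph{wedge} of $x$ is the quiver $W$ whose vertices are the live paths. It has a \emph{solid} arrow $\gamma\to\gamma a$ whenever $\gamma a$ is live, and a \emph{dashed} arrow $\gamma\bar a\to\gamma$ whenever $\gamma\bar a$ is live. Both are labelled $a$. The vertex $e_u$ is the \emph{apex}.
\end{definition}

The labels define a map $W\to Q$ that sends $\gamma$ to $h(\gamma)$. By cancellation, and because multiples of $\ell$ are not live, a half-arrow at $h(\gamma)$ has at most one lift at $\gamma$. We call it \emph{solid}, \emph{dashed} or \emph{missing} at $\gamma$ accordingly. So a lift of a walk is determined by any one of its vertices. If a path $p$ lifts to a path from $\gamma$ to $\gamma'$ with $k$ dashed arrows, then
\begin{equation}\label{lift}
\gamma p=\ell^k\gamma'.
\end{equation}

A dashed arrow $\gamma\bar a\to\gamma$ forms a cycle with each of the solid lifts of $a^+$ and $a^-$ from $\gamma$. We attach discs to these cycles and call them the positive and negative \emph{faces} of $W$. If a lift of a piece of a boundary cycle contains a dashed arrow, then by uniqueness it runs along a face of $W$. A lift of a whole boundary cycle cannot be solid, so it bounds a face.

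\begin{example}
For $A=\C[a,b,x]$ the vertices of $W$ are the monomials $a^ib^j$. The solid arrows form the grid of a quadrant, and each square has a dashed diagonal labelled $x$. Half-arrows are missing only along the two axes.
\end{example}

We will show that every wedge has this general shape. Let $\In(\gamma)$ consist of the solid incoming and dashed outgoing half-arrows at $\gamma$, and $\Out(\gamma)$ of the solid outgoing and dashed incoming ones.

\begin{lemma}\label{local}
Let $\gamma$ be a live path.
\begin{enumerate}
\item $\Out(\gamma)$ is a nonempty interval in the cyclic order, with solid ends. The same holds for $\In(\gamma)$ if $\gamma\ne e_u$, while $\In(e_u)$ is empty.
\item Let $c$ be incoming and missing at $\gamma$, and let $s_\pm$ be $c^\pm$ without its last arrow. Then $\gamma s_+$ or $\gamma s_-$ is live. In particular $c$ has a solid neighbour.
\end{enumerate}
\end{lemma}
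\begin{proof}
(1) Both neighbours of a dashed half-arrow are solid and lie in the same set as it does. The solid incoming arrows are the last arrows of the representatives of $\gamma$. A move can only change the last arrow by passing over a dashed outgoing arrow, so $\In(\gamma)$ is connected.

We know that $\Out(\gamma)$ is nonempty. Let $I$ be one of its components, and consider $\sum\gamma b[r_b]$ in \eqref{tor}, where $b$ runs over the solid arrows of $I$. The term $\gamma b[r_b]$ maps to $\gamma\bar a_+[a_+]-\gamma\bar a_-[a_-]$, where $a_\pm$ are the neighbours of $b$. Only dashed neighbours contribute, and each of them does so twice with opposite signs. As $\Tor_2(N,S_{h(\gamma)})=0$, there is an $m\in Ne_{h(\gamma)}$ with $mb=\gamma b$ for outgoing $b\in I$ and $mb=0$ for all other outgoing $b$. By cancellation the coefficient of $\gamma$ in $m$ is $1$. For the same reason it would be $0$ if there were a solid outgoing arrow outside $I$. So $I=\Out(\gamma)$.

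Neither set is the whole circle, because they are disjoint and $x$ is missing at the apex.

(2) Otherwise $\gamma[r_c]$ is a cycle in \eqref{tor} for $v=t(c)$. It is then a boundary, so $\gamma\in Nc$ and $c$ is solid. The last statement holds because faces have length at least $3$, so that $s_\pm$ are nontrivial.
\end{proof}

Let $\gamma\neq e_u$. We can go around $\gamma$ from $\In(\gamma)$ to $\Out(\gamma)$ in two directions. One starts at an end $a$ of $\In(\gamma)$ through its positive corner, and the other starts through a negative corner. We call these the positive and the negative \emph{side} of $\gamma$. By Lemma \ref{local}(2) the side of sign $\eps$ reads
\[
a,d\qquad\text{or}\qquad a,b,c,d,
\]
where $d$ is an end of $\Out(\gamma)$, $b$ is missing and outgoing, and $c$ is missing and incoming. In the second case we call $(b,c)$ the \emph{$\eps$-gap} of $\gamma$. The corners $ab$ and $cd$ have sign $\eps$, and $cb$ has sign $-\eps$. If $\gamma$ has two gaps, they are disjoint.

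At the apex the same lemma shows that the complement of $\Out(e_u)$ consists of $x$ and its two neighbours. So the apex has a gap $(x,c)$ of each sign, and it is the only vertex whose gaps overlap.

A solid arrow is an \emph{$\eps$-border arrow} if it lies on no face of $W$ of sign $\eps$.

\begin{lemma}\label{border}
The $\eps$-border arrows form a single infinite path $\alpha_\eps$ from the apex, without repeated vertices. Its label is $w_\eps w_\eps w_\eps\cdots$ for a cycle $w_\eps$ of $Q$, and each vertex $w_\eps^i$ has an $\eps$-gap with outgoing arrow $x$. At a vertex outside $\alpha_+\cup\alpha_-$ no half-arrow is missing and every corner lies on a face of $W$.
\end{lemma}
\begin{proof}
A solid half-arrow whose $\eps$-neighbour is dashed lies on a face of sign $\eps$. So at $\gamma\ne e_u$ only the arrows $a,d$ of the side of sign $\eps$ can be $\eps$-border arrows. If there is a gap they both are. If not, they form a corner of sign $\eps$, so both or neither are. Exactly one $\eps$-border arrow leaves the apex and none arrives. Hence the $\eps$-border arrows form a ray $\alpha_\eps$ from the apex, together with some lines or cycles disjoint from it.

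{\bf The ray is periodic.}
Let $(b,c)$ be the $\eps$-gap of a vertex $\gamma$ and write $c^\eps=sb'$ with $b'$ an arrow. The path $c^{-\eps}$ begins with the missing arrow $b$, so $\gamma s$ is live by Lemma \ref{local}(2). Since $c$ is missing, the lift of $s$ consists of $\eps$-border arrows. The arrow $b'$ is missing at $\gamma s$: if it were solid then $c$ would be dashed, and if it were dashed then the lift of $s$ would lie on a face of sign $\eps$. So $\gamma s$ has an $\eps$-gap $(b',c')$.

The arrow $b'$ is obtained from $b$ by taking the predecessor first in a face of sign $-\eps$ and then in a face of sign $\eps$. This is a permutation of the finite set $Q_1$. Starting from $b=x$ at the apex we therefore return to $x$ periodically, which gives $w_\eps$.

{\bf There are no other border arrows.}
By symmetry take $\eps=+$, and let $\beta$ be the set of positive border arrows outside $\alpha_+$. Define linear maps $\omega_b:Ne_{h(b)}\to Ne_{t(b)}$ by $\omega_b(\gamma b)=\gamma$ if the arrow $\gamma\to\gamma b$ is in $\beta$, and by zero on all other live paths. At every vertex as many arrows of $\beta$ arrive as leave, so
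\[
\sum_{t(b)=h(\gamma)}\omega_b(\gamma b)-\sum_{h(a)=h(\gamma)}\omega_a(\gamma)a=0 .
\]
Thus $\omega$ is a $2$-cocycle of $\Hom_A(N\otimes_A\cC,N)$. Because $\Ext^2_A(N,N)=0$, there are linear maps $\phi_a:Ne_{t(a)}\to Ne_{h(a)}$ with
\begin{equation}\label{cobound}
\omega_b(m)=\sum_{b^+=paq}\phi_a(mp)q-\sum_{b^-=paq}\phi_a(mp)q .
\end{equation}

Give both faces of a dashed arrow $\eta\bar a\to\eta$ the same value, namely the coefficient of $\eta$ in $\phi_a(\eta\bar a)$. For a solid arrow $f:\gamma\to\gamma b$ let $\phi^\pm(f)$ be the value of its face of sign $\pm$, or $0$ if there is no such face. Put $m=\gamma b$ in \eqref{cobound} and take the coefficient of $\gamma$. A term can only contribute if $\gamma=\eta q$. In that case $\eta$ is unique and $mp=\eta\bar a$, and this path is live exactly when $f$ lies on the corresponding face of a dashed arrow labelled $a$. Therefore
\[
\phi^+(f)-\phi^-(f)=1_\beta(f).
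\]

Consider the function $\psi=\phi^-=\phi^+-1_\beta$ on solid arrows. The two neighbours of a dashed half-arrow lie on its positive and its negative face, so they have the same value of $\psi$. The solid arrows $a,d$ of a negative side have the same $\phi^-$. Those of a positive side have the same $\phi^+$ and the same $1_\beta$. So $\psi$ is constant around each vertex. The solid arrows connect $W$, hence $\psi$ is constant. It equals $0$ on $\alpha_+$ and $-1$ on $\beta$, so $\beta$ is empty.

Finally, a vertex outside the two rays has no gaps. Each of its corners contains a solid arrow, and this is not a border arrow.
\end{proof}

\begin{remark}
The rays $\alpha_\pm$ run against the two zigzag paths that arrive in $x$; they are the accompanying paths used in \cite{Bo}. The argument for the connectedness of $\In(\gamma)$ is the one in the proof of \cite[Theorem 4.1]{Da}.
\end{remark}

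We measure distances in $W$ by the length of solid walks.

\begin{lemma}\label{wide}
There are vertices of $W$ arbitrarily far from $\alpha_+\cup\alpha_-$.
\end{lemma}
\begin{proof}
We first show that, for each $n$, only finitely many vertices lie within distance $n$ of both rays. If not, infinitely many vertices $w_+^i$ are joined to some $w_-^k$ by solid walks of bounded length, and we may assume that all these walks have the same label. By uniqueness of lifts, different $i$ give different $k$. So we find two such walks, $\eta_0,\dots,\eta_m$ from $w_+^i$ to $w_-^k$ and $\eta'_0,\dots,\eta'_m$ from $w_+^{i'}$ to $w_-^{k'}$, with $i<i'$ and $k<k'$.

By induction $\eta'_j=w_+^{i'-i}\eta_j$ for all $j$: at a forward step we multiply by an arrow, and at a backward step we cancel one. For $j=m$ we cancel $w_-^k$ and obtain $w_-^{k'-k}=w_+^{i'-i}$. This vertex is not the apex, but $x$ lies in both of its gaps. That is impossible.

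Now suppose that every vertex is within distance $n$ of one of the rays, and let $U$ be the set of vertices within distance $n$ of $\alpha_+$. For a solid arrow $f$ put $\kappa(f)=1_U(h(f))-1_U(t(f))$. By the first part $\kappa$ has finite support, and its sum is $0$ over $\alpha_+$ and $-1$ over $\alpha_-$. For each $\eps$ the solid arrows are partitioned into $\alpha_\eps$ and the solid parts of the faces of sign $\eps$. The solid parts of the two faces of a dashed arrow have the same endpoints, so $\kappa$ has the same sum on them. Hence $\kappa$ has the same sum on $\alpha_+$ and $\alpha_-$, a contradiction.
\end{proof}

Fix a lift $\tilde u$ of $u$. Sending a live path to the end of its lift from $\tilde u$ gives a cellular map $\Phi:W\to|\tilde\qpol|$. We put $B=\Phi(\alpha_+\cup\alpha_-)$. By Lemma \ref{border}, a lift to $W$ of a path in $\tilde\qpol$ can always be continued at a vertex that is not in $B$.

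\begin{theorem}\label{sector}
There is a convex open set $V\subset|\tilde\qpol|$ such that
\begin{enumerate}
\item no closed face that meets $V$ meets $B$,
\item $\Phi$ has a continuous section $\sigma$ over $V$,
\item $V$ contains a translate of an open convex cone if $\chi_\qpol=0$, and a half-plane if $\chi_\qpol<0$.
\end{enumerate}
Moreover, $\tilde\qpol$ has a perfect matching.
\end{theorem}
\begin{proof}
The rays $\alpha_\pm$ have periodic labels, so $B$ lies within bounded distance of the union $L$ of two geodesic rays from $\tilde u$. Fix $r>0$. By comparing areas, every sufficiently large ball contains a vertex at distance more than $r$ from $L$. So from any vertex of $\tilde\qpol$ we can reach such a vertex by a path of uniformly bounded length. The ends of a dashed arrow are a bounded distance apart, so these paths lift at all vertices of $W$ that are far enough from $\alpha_+\cup\alpha_-$. By Lemma \ref{wide} there is thus a live path $\gamma$ with $\Phi(\gamma)$ at distance more than $r$ from $L$.

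Let $V$ be the set of points $z$ for which the segment $[\tilde u,z]$ meets the open unit ball around $\Phi(\gamma)$. This set is open and convex (use the Klein model in the hyperbolic case), and it satisfies (3). The distance to $L$ does not decrease along a geodesic ray from $\tilde u$. So $V$ has distance at least $r-1$ from $L$, and (1) holds for large $r$. By the last statement of Lemma \ref{border}, $\Phi$ is a covering map over $V$. Since $V$ is simply connected and contains $\Phi(\gamma)$, we get (2).

Every face contained in $V$ has exactly one arrow that $\sigma$ sends to a dashed arrow. Any finite set of faces can be moved into $V$ by a deck transformation. A perfect matching of $\tilde\qpol$ now exists by compactness.
\end{proof}

\section{The torus}

On a torus we identify $H_1(|\qpol|,\R)$ with the translations of the plane $|\tilde\qpol|$. A \emph{weight} is a function $R:Q_1\to\R_{\ge0}$ that sums to $1$ on every face. It gives a grading of $A$.

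\begin{lemma}\label{weight}
Suppose that $\chi_\qpol=0$ and that $\tilde\qpol$ has a perfect matching. For every nonempty open cone $C\subset H_1(|\qpol|,\R)$ there are a weight $R$ and two cycles $c_1,c_2$ of weight $0$, based at the same vertex, whose homology classes are linearly independent and lie in $C$.
\end{lemma}
\begin{proof}
Averaging the perfect matching over larger and larger boxes of deck transformations gives a weight $R_0$ as a limit point. Choose $\theta\in C$ that is not a real multiple of an integral class. Among the real $1$-cycles of class $\theta$ with nonnegative coefficients, let $f$ minimize $R_0$. Such $1$-cycles exist because we can add boundaries of faces. By linear programming duality there is a function $R\ge0$ with $R(f)=0$ such that $R-R_0$ vanishes on all face boundaries. So $R$ is a weight.

Write $f$ as a positive combination of oriented cycles, and let $f_1,\dots,f_k$ be the homologically nontrivial ones. They have weight $0$. By the choice of $\theta$ their classes span the plane, and so $\theta$ is interior to the cone they generate. Two cycles with independent classes share a vertex, so the union of the $f_i$ is connected. Hence every sum $\sum n_if_i$ with positive integers $n_i$ is traced by one closed path, based at a vertex that we can fix in advance. Two such sums with different directions close to $\theta$ give $c_1$ and $c_2$.
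\end{proof}

\begin{remark}
The weight $R$ plays the role of the extremal perfect matchings of \cite{Br}. For nondegenerate models, cycles that avoid a perfect matching are constructed in \cite[\S3]{Be2}.
\end{remark}

\begin{theorem}\label{torus}
If $\chi_\qpol=0$ and $A$ is CY-3, then $A$ is cancellation.
\end{theorem}
\begin{proof}
Suppose not. By Theorem \ref{unavoidable} there is a backward unavoidable arrow $x$, and by Lemma \ref{injective} section \ref{wedges} applies to it. Take $V$ and $\sigma$ from Theorem \ref{sector}, and apply Lemma \ref{weight} to an open convex cone that has a translate in $V$. Let $v$ be the base point of $c_1,c_2$, let $g_1,g_2$ be their classes, and put $c=c_1c_2$.

{\bf The cycles commute.}
Choose a lift $\tilde v$ of $v$ so deep in the cone that the lifts of $c_1$ and $c_2$ from all points of $\Lambda=\tilde v+\N g_1+\N g_2$ lie in $V$. Let $p$ be a path of weight $0$ in $V$ from $\lambda\in\Lambda$ to $\lambda'\in\Lambda$. By \eqref{lift},
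\[
R(\sigma(\lambda'))=R(\sigma(\lambda))-k,
\]
where $k$ is the number of dashed arrows in $\sigma(p)$. Weights are nonnegative, so after replacing $\tilde v$ by another point of $\Lambda$ we may assume that $R\circ\sigma$ is constant on $\Lambda$. Then $k=0$, and
\begin{equation}\label{grid}
\sigma(\lambda)p=\sigma(\lambda')
\end{equation}
for all such $p$. With $\gamma=\sigma(\tilde v)$ we find that $\gamma c^n$ is live for all $n$ and that $\gamma c_1c_2=\gamma c_2c_1$. Cancelling $\gamma$ gives $c_1c_2=c_2c_1$.

A sequence of moves from $c_1c_2$ to $c_2c_1$ defines a map from a torus to $|\qpol|$ that sends a basis of $H_1$ to $g_1,g_2$. This map has nonzero degree, so it is surjective. Hence every face is one of the two faces involved in some move. It follows that for every arrow $b$ there are paths $p,q$ with
\begin{equation}\label{occurs}
c=pbq\qquad\text{or}\qquad c=p\bar bq .
\end{equation}

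{\bf The cycle $c$ extends to a central element.}
By \eqref{occurs}, for every vertex $w$ there is a factorization $c=pq$ with $h(p)=w$. We put $z_w=qp$. Let $c=p'q'$ be another such factorization. The cycles $p(qp)q$ and $p(q'p')q$ both have weight $0$ and class $2g_1+2g_2$, and their lifts from a sufficiently deep point $\lambda\in\Lambda$ lie in $V$. By \eqref{grid} they give the same live path when multiplied on the left by $\sigma(\lambda)$. Cancelling on both sides gives $qp=q'p'$, so $z_w$ is well defined.

If $c=pbq$, then $z_{t(b)}b=bqpb=bz_{h(b)}$. If $c=p\bar bq$, then $z_{t(b)}b=\ell qp=bz_{h(b)}$. So $z=\sum_wz_w$ is central, and $z_v=c$.

{\bf The contradiction.}
The paths $z_u^n\gamma=\gamma c^n$ are live, hence so are all $z_u^n$. Apply \eqref{occurs} to $b=x$. In the first case $z_u\in xA$, which is not live. In the second case $z_u^n=r\bar x$, where $r$ is a path of length at least $n-1$ ending in $h(x)$. For large $n$ we have $r\in Ax$, so $z_u^n$ is divisible by $\ell$ and again is not live.
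\end{proof}

\section{Higher genus surfaces}

In the hyperbolic plane there is enough room to place two wedges so that each covers the border of the other.

\begin{theorem}\label{hyperbolic}
If $\chi_\qpol<0$ and $A$ is CY-3, then $A$ is cancellation.
\end{theorem}
\begin{proof}
Suppose not, and let $x$ be backward unavoidable and $y$ forward unavoidable. Section \ref{wedges} gives $W,\tilde u,B,V$ for $x$, and a perfect matching $\cP$ of $\tilde\qpol$. Its mirror version gives $W',\tilde u',B',V'$ for $y$. Here $\tilde u'$ is a lift of $h(y)$, the vertices of $W'$ are the paths ending in $h(y)$ that are not in $Ay$, and paths ending in $\tilde u'$ are lifted backwards from the apex.

Call a path from $\tilde u$ to $\tilde u'$ \emph{admissible} if it has a lift to $W$ that starts at the apex and a lift to $W'$ that ends at the apex. This is a property of an actual path of $\tilde Q$, not of its class.

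{\bf Admissible paths exist for a suitable $\tilde u'$.}
Let $p_0$ be a live path from $\tilde u$ to a vertex in $V$. Let $p_0'$ be a path, not in $Ay$, from a vertex in $V'$ to $\tilde u'$. Choose half-planes $H\subset V$ and $H'\subset V'$ disjoint from $p_0$ and $p_0'$ respectively. The pairs of fixed points of deck transformations are dense in the square of the circle at infinity. So some deck transformation has its attracting point in the open arc bounding $H$ and its repelling point in the open arc bounding $H'$. A high power of it maps the complement of $H'$ into $H$. We apply this power to all primed objects. Now $H\cup H'$ is the whole plane, so
\[
B\cup p_0\subset V',\qquad B'\cup p_0'\subset V,\qquad B\cap B'=\emptyset .
\]
The segment from $h(p_0)$ to $t(p_0')$ lies in the convex set $V\cap V'$. Following the boundaries of the faces that it meets, we get a path $q$ between these vertices that avoids $B$ and $B'$. The path $p_0qp_0'$ is admissible, because $qp_0'$ avoids $B$ and $p_0q$ avoids $B'$.

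Let $\deg p$ be the number of arrows of $p$ in $\cP$. It is nonnegative and invariant under moves, and multiplication by $\ell$ raises it by $1$. Call an admissible path \emph{minimal} if its degree is as small as possible.

{\bf Moves preserve minimal paths.}
Let $p=p_1b^\eps p_2$ be minimal. By symmetry it is enough to show that $p_1b^{-\eps}p_2$ lifts to $W$. In the lift of $p$, let $b^\eps$ run from $\gamma$ to $\gamma'$. If this piece is solid, then $\gamma'=\gamma\bar b$ and $b^{-\eps}$ also lifts from $\gamma$ to $\gamma'$.

Otherwise the piece contains a dashed arrow, so it lies on a face of $W$, which is closed up by a solid arrow $\gamma'\to\gamma$ labelled $b$. If this arrow also lies on a face of sign $-\eps$, then once more $b^{-\eps}$ lifts from $\gamma$ to $\gamma'$.

In the remaining case it is a border arrow, so $\gamma'$ is the end of an initial piece $\alpha$ of $\alpha_{-\eps}$. The path $\Phi(\alpha)p_2$ lifts to $W$. It also lifts to $W'$, because $p_2$ does and $\Phi(\alpha)\subset B$ avoids $B'$. By \eqref{lift} we have $p=\ell^k\Phi(\alpha)p_2$ with $k\ge1$. This contradicts the minimality of $p$.

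{\bf The contradiction.}
A minimal path does not contain the boundary cycle of a face. Indeed, the lifts of this cycle to $W$ and $W'$ would be closed, and deleting it would leave an admissible path of smaller degree. By the previous step, a minimal path $p$ is therefore not divisible by $\ell$. By \eqref{lift} both its lifts are solid, which means that $p\notin xA$ and $p\notin Ay$.

So $p$ is a vertex of $W$. It lies over $\tilde u'\notin B$, hence the incoming arrow $y$ is not missing at $p$. As $p\notin Ay$, it is dashed. Thus $p\bar y$ is live, and it has live extensions $p\bar yr$ with $r$ arbitrarily long. But a long $r$ lies in $yA$, and then $p\bar yr$ is divisible by $\ell$.
\end{proof}

\begin{remark}
The finiteness of $\qpol$ makes the border rays periodic and supplies the deck transformations used in the last two sections. The infinite counterexample of \cite{Bo} has a single defect, and so it has no such translations.
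\end{remark}

\section{Summary}

\begin{theorem}\label{main}
Let $\qpol$ be a finite dimer model on a closed surface of genus at least one. The following are equivalent:
\begin{enumerate}
\item $A_\qpol$ is cancellation.
\item $A_\qpol$ is CY-3.
\item $\Ext^i_{A\text{-}A}(A,A\otimes A)=0$ for $i=0,1$.
\item No arrow is forward unavoidable.
\item In the universal cover, the zig ray and the zag ray of an arrow never share another arrow.
\end{enumerate}
If $\qpol$ is positively graded, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{5}
\item $\Ext^i_A(S_v,A)=0$ for $i=0,1$ and all the right modules $S_v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{bocklandt} gives (1)$\Leftrightarrow$(5), Theorem \ref{davison} gives (1)$\Rightarrow$(2), and Lemma \ref{exact} gives (2)$\Leftrightarrow$(3). Theorems \ref{torus} and \ref{hyperbolic} give (2)$\Rightarrow$(1), and Theorem \ref{unavoidable} gives (4)$\Rightarrow$(1). If (1) and (2) hold, then section \ref{wedges} applies to every arrow. Live paths can always be extended, so (4) holds.

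The complex $S_v\otimes_A\cC$ agrees up to degree $2$ with a projective resolution of $S_v$, and $\Hom_A(-,A)$ turns it into $\cC\otimes_AS_v$ read backwards. So (6) says that the augmented complex $\cC\to A$ becomes exact after tensoring with each $S_v$. In the graded case this is a bounded complex of graded projective right modules whose degrees are bounded below. By the graded Nakayama lemma, (6) is equivalent to its exactness, and hence to (2).
\end{proof}

Together with Theorem \ref{bocklandt} this gives the following list in genus one.

\begin{theorem}
Let $\qpol$ be a finite dimer model on a torus. Conditions (1)--(5) of Theorem \ref{main}, and in particular the CY-3 property, are equivalent to each of the following:
\begin{enumerate}
\item[(a)] $A_\qpol$ is algebraically consistent.
\item[(b)] $A_\qpol$ is an order.
\item[(c)] $A_\qpol$ is an NCCR of its center.
\item[(d)] $\qpol$ has a consistent $\mathtt R$-charge.
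\end{enumerate}
\end{theorem}

On a sphere neither the CY-3 property nor condition (5) ever holds \cite{Bo}. These two conditions are therefore equivalent on every closed oriented surface.

\begin{thebibliography}{99}

\bibitem{Ad} S.~I. Adian, \emph{Defining relations and algorithmic problems for groups and semigroups}, Trudy Mat. Inst. Steklov. \textbf{85} (1966).

\bibitem{Be1} C.~Beil, \emph{Noetherian criteria for dimer algebras}, arXiv:1805.08047.

\bibitem{Be2} C.~Beil, \emph{Cyclic contractions of dimer algebras always exist}, arXiv:1703.04450.

\bibitem{BS} J.~Berggren and K.~Serhiyenko, \emph{Consistent dimer models on surfaces with boundary}, arXiv:2310.02454.

\bibitem{Bo} R.~Bocklandt, \emph{Consistency conditions for dimer models}, Glasg. Math. J. \textbf{54} (2012), 429--447, arXiv:1104.1592.

\bibitem{Br} N.~Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1011.

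\bibitem{Da} B.~Davison, \emph{Consistency conditions for brane tilings}, J. Algebra \textbf{338} (2011), 1--23.

\bibitem{Gi} V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem{IU} A.~Ishii and K.~Ueda, \emph{A note on consistency conditions on dimer models}, RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011), arXiv:1012.5449.

\bibitem{MR} S.~Mozgovoy and M.~Reineke, \emph{On the noncommutative Donaldson-Thomas invariants arising from brane tilings}, Adv. Math. \textbf{223} (2010), 1521--1544.

\bibitem{Re} J.~H. Remmers, \emph{On the geometry of semigroup presentations}, Adv. Math. \textbf{36} (1980), 283--296.

\bibitem{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, Berlin, 2004, 749--770.

\end{thebibliography}
\end{document}
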